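\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Oseledets splitting, integrability and strict singularity]{Oseledets splitting without integrability and for finitely strictly singular cocycles}
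\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a semi-invertible Oseledets theorem on families of Banach spaces in which log-integrability is replaced by the necessary condition that the top exponent is not $+\infty$. The splitting reaches down to the growth rate of the limit of the Bernstein numbers, and we show that this rate equals the index of compactness. In particular, compactness of the cocycle can be weakened to finite strict singularity. A counterexample shows that it cannot be weakened to strict singularity.
\end{abstract}

\maketitle

\section*{Introduction}

Oseledets' Multiplicative Ergodic Theorem (MET) \cite{Ose68} provides a spectral decomposition for stationary products of matrices. Its versions in infinite dimensions \cite{Rue82, Man83, Thi87, LL10, FLQ13, GTQ14, GTQ15, Blu16} rest on hypotheses of three kinds: measurability, integrability and compactness. This paper asks how much of the last two is needed.

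Let $(\Omega,\mathcal F,\P,\theta)$ be an invertible ergodic system. A \emph{linear cocycle} on a family of Banach spaces $\{E_\omega\}_{\omega\in\Omega}$ consists of bounded operators $\psi_\omega\colon E_\omega\to E_{\theta\omega}$. We write $\psi^n_\omega=\psi_{\theta^{n-1}\omega}\circ\cdots\circ\psi_\omega$ and
\begin{align*}
F_\mu(\omega):=\Big\{x\in E_\omega\,:\,\limsup_{n\to\infty}\frac1n\log\|\psi^n_\omega x\|\le\mu\Big\}.
\end{align*}
Spaces that vary with $\omega$ occur, for example, for singular stochastic delay equations \cite{GVRS19}. Our starting point is the following theorem of Ghani Varzaneh and Riedel \cite[Theorems 0.2 and 1.20]{GVR19}, quoted in abbreviated form.

\begin{theorem}\label{thm:old}
Let $\psi$ act on a measurable field of Banach spaces and satisfy the additional measurability condition \cite[Assumption 1.1]{GVR19}. Suppose that every $\psi_\omega$ is compact and that $\log^+\|\psi_\omega\|\in L^1(\Omega)$. Then the Lyapunov exponents $\mu_1>\mu_2>\ldots$ decrease to $-\infty$. For each finite $\mu_i$ there is, almost surely, an invariant finite-dimensional complement $H^i_\omega$ of $F_{\mu_{i+1}}(\omega)$ in $F_{\mu_i}(\omega)$, whose nonzero vectors have growth rate $\mu_i$ in forward time and $-\mu_i$ in backward time.
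\end{theorem}

We formulate our results through the \emph{Bernstein numbers} of an operator $T$,
\begin{align*}
b_k(T):=\sup_{\dim W=k}\ \inf_{x\in W,\ \|x\|=1}\|Tx\|,\qquad b_\infty(T):=\inf_{k\in\N}b_k(T).
\end{align*}
The only measurability we use is that of the functions $\omega\mapsto b_k(\psi^n_\omega)$. It is automatic for a cocycle acting on a measurable field. The quantities
\begin{align}\label{eq:lambda}
\lambda_k:=\limsup_{n\to\infty}\frac1n\log b_k(\psi^n_\omega)\quad(k\in\N\cup\{\infty\}),\qquad \kappa:=\inf_{k\in\N}\lambda_k
\end{align}
are then almost surely constant. Let $\mu_1>\mu_2>\ldots$ be the distinct values larger than $\kappa$ among the $\lambda_k$, and let $m_1,m_2,\ldots$ be their multiplicities. If there are only finitely many, we append $\kappa$ to the list $(\mu_i)$. Our first result removes the integrability condition; Theorem \ref{thm:MET} contains the complete statement.

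\begin{theorem}\label{thm:A}
Suppose that the functions $\omega\mapsto b_k(\psi^n_\omega)$ are measurable and that $\lambda_1<\infty$. Almost surely, for every $i$ with $\mu_i>\kappa$, there is an $m_i$-dimensional space $H^i_\omega$ such that:
\begin{itemize}
\item[(i)] (Invariance) $\psi_\omega(H^i_\omega)=H^i_{\theta\omega}$.
\item[(ii)] (Splitting) $F_{\mu_{i+1}}(\omega)$ is closed and $E_\omega=H^1_\omega\oplus\cdots\oplus H^i_\omega\oplus F_{\mu_{i+1}}(\omega)$.
\item[(iii)] (Growth) The orbit $(h_n)_{n\in\Z}$ of $h\in H^i_\omega\setminus\{0\}$ satisfies $\limsup_{n\to\infty}\frac1n\log\|h_{\pm n}\|=\pm\mu_i$.
\end{itemize}
The growth rates of vectors and volumes exist as limits if and only if the $\lambda_k>\kappa$ do.
\end{theorem}

The hypothesis $\lambda_1<\infty$ is necessary: if $E_\omega=F_\mu(\omega)$, then $\lambda_1\le\mu$ by uniform boundedness. We also find a necessary and sufficient condition for the splitting to be tempered. Both this condition and the existence of the limits follow from log-integrability.

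It remains to locate the threshold $\kappa$. An operator $T$ is \emph{finitely strictly singular} if $b_\infty(T)=0$, and \emph{strictly singular} if it is not bounded below on any infinite-dimensional subspace. We have
\begin{align*}
\text{compact}\ \Longrightarrow\ \text{finitely strictly singular}\ \Longrightarrow\ \text{strictly singular},
\end{align*}
and neither implication can be reversed. For instance, the inclusions $\ell^p\to\ell^q$, $p<q$, are finitely strictly singular but not compact; see \cite{EL25} for more examples. Let $\alpha(T)$ be the Hausdorff measure of non-compactness of $T$.

\begin{theorem}\label{thm:B}
Under the hypotheses of Theorem \ref{thm:A}, almost surely
\begin{align*}
\kappa=\limsup_{n\to\infty}\frac1n\log\alpha(\psi^n_\omega)=\limsup_{n\to\infty}\frac1n\log b_\infty(\psi^n_\omega).
\end{align*}
If $\log^+\|\psi_\omega\|\in L^1(\Omega)$, then $\kappa\le\int\log b_\infty(\psi_\omega)\,d\P$. If $\psi_\omega$ is finitely strictly singular with positive probability, then $\kappa=-\infty$, with or without integrability.
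\end{theorem}

Thus Theorem \ref{thm:old} holds for finitely strictly singular cocycles. By Kato's work \cite{Kat58}, a single strictly singular operator has the same spectral theory as a compact one, so one would expect Theorem \ref{thm:old} to hold for all strictly singular cocycles. This is false, even on a fixed space.

\begin{theorem}\label{thm:C}
There are a separable Banach space $X$ and a uniformly bounded, strongly continuous cocycle $\psi$ of strictly singular operators on $X$ over the dyadic odometer such that, for almost every $\omega$ and a residual set of $x\in X$,
\begin{align*}
\liminf_{n\to\infty}\frac1n\log\|\psi^n_\omega x\|\le0<\log2\le\limsup_{n\to\infty}\frac1n\log\|\psi^n_\omega x\|.
\end{align*}
\end{theorem}

We now compare these statements with earlier work. Thieullen \cite{Thi87} replaced compactness by a condition on the \emph{index of compactness}, which is the growth rate of $\alpha(\psi^n_\omega)$. Splittings above this index for non-injective operators on a fixed space were obtained in \cite{FLQ13, GTQ14, Lee21}, and \cite{GVR19} predicted the same for fields. The closest recent work is that of Zaidan \cite{Zai26}. He proves deterministic theorems for sequences of operators between varying Banach spaces, assuming subexponential one-step norms and convergent volume growth rates. From these he deduces METs on possibly non-separable spaces under weak measurability hypotheses. We therefore claim no novelty for the passage to quasi-compact cocycles or to weaker measurability as such. However, all these ergodic theorems assume log-integrability, and their threshold is the index of compactness or $\inf_k\lambda_k$. That these two numbers agree is known for integrable cocycles, see \cite{Lee21}.

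The new part of Theorem \ref{thm:B} is the equality with the growth rate of $b_\infty$, which exchanges the limits $k\to\infty$ and $n\to\infty$ in \eqref{eq:lambda}. It has no counterpart for arbitrary bounded sequences of operators: all products in the chain of inclusions $\ell^1\to\ell^2\to\ell^3\to\cdots$ have $b_\infty=0$ and $\alpha\ge1/2$. Its proof uses Gaussian averages in the manner of Milman's proof of Dvoretzky's theorem \cite{Mil71}. A related characterization of finite strict singularity by averages, for operators defined on a Hilbert space, is in \cite{CCT02}.

The proof of Theorem \ref{thm:A} combines the classical device of inducing with the volume approach of \cite{Blu16, GTQ15}. We build the splitting from the middle of long time intervals, an idea used by Lee \cite{Lee21}, who also works with Bernstein numbers. Our Proposition \ref{prop:seq} is a relative of the sequential theorems in \cite{QTZ18, Zai26}. A different relaxation of integrability, for matrix cocycles over flows, appears in \cite{Lip21}. Theorem \ref{thm:C} adapts the constructions of distortable norms in \cite{Sch91, GM93, AD97}.

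Section \ref{sec:MET} contains the MET. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:SS}.

\subsection*{Notation}

\begin{itemize}
\item Banach spaces are real, operators are bounded and linear, and $\langle x_1,\ldots,x_k\rangle$ is the linear span. The projection onto $U$ along $F$ is $\Pi_{U\Vert F}$. An \emph{Auerbach basis} of a finite-dimensional normed space is a basis of unit vectors whose coordinate functionals have norm one. Such a basis always exists.

\item We set $b_k(T)=0$ if the domain of $T$ has dimension less than $k$, and $B_k(T):=b_1(T)\cdots b_k(T)$. Directly from the definition, $\|T\|=b_1(T)\ge b_2(T)\ge\ldots$ and
\begin{align*}
b_k(STR)\le\|S\|\,b_k(T)\,\|R\|,\qquad b_k(T+S)\le b_k(T)+\|S\|.
\end{align*}
Further, $a_k(T):=\inf\{\|T-S\|:\operatorname{rank}S<k\}\ge b_k(T)$. The number $\alpha(T)$ is the infimum of all $r$ such that finitely many balls of radius $r$ cover the image of the unit ball.

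\item For $x_1,\ldots,x_k\in X$ and $T\colon X\to Y$, put
\begin{align*}
|x_1\wedge\cdots\wedge x_k|:=\sup_{f_i\in X^*,\ \|f_i\|\le1}|\det(f_i(x_j))_{i,j}|,\qquad
V_k(T):=\sup_{\|x_j\|\le1}|Tx_1\wedge\cdots\wedge Tx_k|,
\end{align*}
and $V_0(T):=1$. The volume used in \cite{GVR19} is $\Vol(x_1,\ldots,x_k):=\prod_{j}\dist(x_j,\langle x_1,\ldots,x_{j-1}\rangle)$.

\item Following \cite{GVRS19, GVR19}, $\{E_\omega\}$ is a \emph{measurable field} if it comes with a linear space $\Delta$ of sections and a countable set $\Delta_0\subset\Delta$ such that the values of $\Delta_0$ are dense in every $E_\omega$ and $\omega\mapsto\|g(\omega)\|$ is measurable for $g\in\Delta$. The cocycle \emph{acts} on the field if $\omega\mapsto\|\psi^n_\omega g(\omega)\|$ is measurable for all $g\in\Delta$ and $n\in\N$.

\item The symbol $o(r)$ stands for a nondecreasing function $[0,\infty)\to[0,\infty)$ with $o(r)/r\to0$ as $r\to\infty$. It may change from line to line, and it absorbs constants. We write $a=b\pm o(r)$ for $|a-b|\le o(r)$.
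\end{itemize}

\section{Semi-invertible MET without integrability}\label{sec:MET}

Throughout, $\theta$ is an ergodic measure-preserving bijection of a probability space $(\Omega,\mathcal F,\P)$ with measurable inverse, and $\psi$ is a linear cocycle on an arbitrary family of Banach spaces.

\begin{assumption}\label{ass}
The functions $\omega\mapsto b_k(\psi^n_\omega)$, $k,n\in\N$, are measurable, and $\lambda_1<\infty$.
\end{assumption}

Since $b_k(\psi^{n+1}_\omega)\le b_k(\psi^n_{\theta\omega})\|\psi_\omega\|$, the upper limits in \eqref{eq:lambda} do not decrease along orbits. Hence they are indeed almost surely constant.

\begin{lemma}\label{lem:field}
If $\psi$ acts on a measurable field, then $\omega\mapsto b_k(\psi^n_\omega)$ is measurable.
\end{lemma}

\begin{proof}
Fix $g_1,\ldots,g_k\in\Delta_0$, and let $q$ range over the vectors in $\mathbb Q^k$ with $\sum_j|q_j|=1$. The sections $g_q:=\sum_jq_jg_j$ belong to $\Delta$. The vectors $g_j(\omega)$ are linearly independent exactly on the measurable set where $\inf_q\|g_q(\omega)\|>0$. Consider the function equal to $\inf_q\|\psi^n_\omega g_q(\omega)\|/\|g_q(\omega)\|$ on this set and to $0$ elsewhere. By density, $b_k(\psi^n_\omega)$ is the supremum of these countably many functions.
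\end{proof}

The next lemma is classical in substance, cf.\ \cite{MH63, GTQ15}. Ullrich \cite{Ull26} has improved the factor $k^2$ to one of order $k$, but any polynomial will do for us.

\begin{lemma}\label{lem:det}
Let $S$ and $T$ be composable operators.
\begin{itemize}
\item[(i)] With $\delta=\dist(y,\langle x_1,\ldots,x_k\rangle)$,
\begin{align*}
\delta\,|x_1\wedge\cdots\wedge x_k|\le|x_1\wedge\cdots\wedge x_k\wedge y|\le(k+1)\,\delta\,|x_1\wedge\cdots\wedge x_k|.
\end{align*}
In particular, $\Vol(x_1,\ldots,x_k)\le|x_1\wedge\cdots\wedge x_k|\le k!\Vol(x_1,\ldots,x_k)$.
\item[(ii)] $|Tx_1\wedge\cdots\wedge Tx_k|\le V_k(T)\,|x_1\wedge\cdots\wedge x_k|$ and $V_k(ST)\le V_k(S)V_k(T)$.
\item[(iii)] $a_k(T)\le k^2b_k(T)$ and $B_k(T)\le V_k(T)\le(k!)^2B_k(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
For the lower bound in (i), take a last functional that vanishes on the $x_j$ and equals $\delta$ at $y$. For the upper bound, subtract from $y$ a nearest point of $\langle x_1,\ldots,x_k\rangle$ and expand along the last column.

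In (ii) we may assume that the $x_j$ are independent. Let $c$ be their coordinate matrix in an Auerbach basis $(w_j)$ of their span. By the Hahn--Banach theorem, $|\det c|\le|x_1\wedge\cdots\wedge x_k|$. Moreover, $|Tx_1\wedge\cdots\wedge Tx_k|=|\det c|\,|Tw_1\wedge\cdots\wedge Tw_k|$. This gives the first inequality, and the second follows from it.

Item (iii) is trivial if $\operatorname{rank}T<k$. Otherwise it follows from $b_k\le a_k$ and
\begin{align*}
a_k(T)V_{k-1}(T)\le V_k(T)\le k^2b_k(T)V_{k-1}(T),
\end{align*}
which we now prove. The case $k=1$ is clear. Let $M=(f_i(Tx_j))$ be an invertible matrix with $\|f_i\|,\|x_j\|\le1$. If $M$ has size $k-1$, then $T_0x:=\sum_{i,j}(M^{-1})_{ji}f_i(Tx)\,Tx_j$ has rank less than $k$. Bordering $M$ by a further pair $f,x$ gives the determinant $f((T-T_0)x)\det M$. Hence $a_k(T)|\det M|\le V_k(T)$. If $M$ has size $k$, the entries of $M^{-1}$ are at most $V_{k-1}(T)/|\det M|$ in modulus. For $x=\sum_jc_jx_j$ we have $(Mc)_i=f_i(Tx)$, so
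\begin{align*}
\|x\|\le\sum_j|c_j|\le k^2V_{k-1}(T)\|Tx\|/|\det M|.
\end{align*}
Hence $|\det M|\le k^2b_k(T)V_{k-1}(T)$. Now take suprema over $M$.
\end{proof}

We construct the splitting along a single orbit, using only a set $\cT$ of good times. For $\cT\subset\Z$ unbounded in both directions and $t\in\Z$, let $t^-$ be the largest element of $\cT$ with $t^-\le t$, and $t^+$ the smallest with $t^+\ge t$.

\begin{proposition}\label{prop:seq}
Assume that $t^+-t^-\le o(|t|)$ for $t\in\Z$. For $s\le t$ in $\cT$, let $A_{t,s}\colon X_s\to X_t$ be operators with $A_{t,t}=I$ and $A_{u,t}A_{t,s}=A_{u,s}$. Let $\lambda_1\ge\ldots\ge\lambda_k>\nu$ be real numbers such that, with $r=|s|+|t|$,
\begin{align}\label{eq:hyp}
\log b_j(A_{t,s})=\lambda_j(t-s)\pm o(r)\quad(j\le k),\qquad \log b_{k+1}(A_{t,s})\le\nu(t-s)+o(r).
\end{align}
Then there are projections $P_t$ of rank $k$ on $X_t$, $t\in\cT$, with $P_tA_{t,s}=A_{t,s}P_s$ and
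\begin{align}\label{eq:concl}
\begin{split}
&\|P_t\|\le e^{o(|t|)},\qquad\|A_{t,s}(I-P_s)\|\le e^{\nu(t-s)+o(r)},\\
&\|A_{t,s}x\|\ge e^{\lambda_k(t-s)-o(r)}\|x\|\quad(x\in\ran P_s).
\end{split}
\end{align}
The error terms depend only on $k$, the $\lambda_j$, $\nu$ and the error terms in the hypotheses.
\end{proposition}

\begin{proof}
Put $\Lambda=\lambda_1+\ldots+\lambda_k$ and $\gamma=\lambda_k-\nu$. We use Lemma \ref{lem:det} (iii) to convert \eqref{eq:hyp} into estimates for $V_{k-1}$, $V_k$ and $V_{k+1}$.

\emph{Step 1: a splitting on a finite interval.} Let $L\in\N$, $p=(-L)^-$ and $q=L^+$. Choose $x_1,\ldots,x_k\in X_p$ and $f_1,\ldots,f_k\in X_q^*$ of norm at most one with
\begin{align*}
D:=|\det(f_i(A_{q,p}x_j))|\ge\tfrac12V_k(A_{q,p})\ge e^{\Lambda(q-p)-o(L)}.
\end{align*}
For $t\in\cT\cap[p,q]$, set $W_t=A_{t,p}\langle x_1,\ldots,x_k\rangle$ and $N_t=\bigcap_i\ker(f_i\circ A_{q,t})$. Since $D\ne0$, we have $X_t=W_t\oplus N_t$. The projections $Q_t=\Pi_{W_t\Vert N_t}$ have rank $k$ and satisfy $Q_tA_{t,s}=A_{t,s}Q_s$. Let $v_t=|A_{t,p}x_1\wedge\cdots\wedge A_{t,p}x_k|$. From $v_t\le V_k(A_{t,p})$ and $D\le V_k(A_{q,t})v_t$ we get $\log v_t=\Lambda(t-p)\pm o(L)$.

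An Auerbach basis $(w_j)$ of $W_t$ satisfies $|\det(f_i(A_{q,t}w_j))|\ge D/v_t$. The coordinates $c_j$ of $Q_ty$ in this basis solve the system $\sum_jc_jf_i(A_{q,t}w_j)=f_i(A_{q,t}y)$. Cramer's rule gives
\begin{align}\label{eq:w1}
\|Q_t\|\le kV_k(A_{q,t})\,v_t/D\le e^{o(L)}.
\end{align}
Next, let $s\le t$ lie in $\cT\cap[p,q]$, write $A=A_{t,s}$, and let $y_1\in W_s$ be a unit vector. Complete it to a basis $y_1,\ldots,y_k$ of $W_s$ by unit vectors, each at distance one from the span of the preceding ones. Then $|y_1\wedge\cdots\wedge y_k|\ge1$. The operator $A$ multiplies the wedge of every basis of $W_s$ by the same factor $v_t/v_s$. Therefore
\begin{align*}
v_t/v_s\le|Ay_1\wedge\cdots\wedge Ay_k|\le k\|Ay_1\|V_{k-1}(A).
\end{align*}
For a unit vector $z\in N_s$, we also have $\|Az\|\le\|I-Q_t\|\dist(Az,W_t)$ and
\begin{align*}
\dist(Az,W_t)\,v_t/v_s\le|Ay_1\wedge\cdots\wedge Ay_k\wedge Az|\le V_{k+1}(A).
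\end{align*}
Together with \eqref{eq:w1}, these inequalities yield
\begin{align}\label{eq:w2}
\|A_{t,s}y\|\ge e^{\lambda_k(t-s)-o(L)}\|y\|\quad(y\in W_s),\qquad\|A_{t,s}(I-Q_s)\|\le e^{\nu(t-s)+o(L)}.
\end{align}

\emph{Step 2: convergence.} Let $Q_t'$ be the projections for $L+1$. They are defined on $\cT\cap[p,q]$ as well. Fix $t\in\cT$ with $|t|\le L/2$. The identity $A_{q,t}Q_t(I-Q_t')=Q_qA_{q,t}(I-Q'_t)$ and the estimates \eqref{eq:w1}, \eqref{eq:w2} give
\begin{align*}
\|Q_t(I-Q_t')\|\le e^{-\gamma(q-t)+o(L)}.
\end{align*}
For $y\in X_t$, write $Q_t'y=A_{t,p}y'$ with $y'\in\ran Q'_p$, so that $\|y'\|\le e^{-\lambda_k(t-p)+o(L)}\|y\|$. Since $(I-Q_t)Q'_ty=A_{t,p}(I-Q_p)y'$, we obtain
\begin{align*}
\|(I-Q_t)Q_t'\|\le e^{-\gamma(t-p)+o(L)}.
\end{align*}
The difference of these two operators is $Q_t-Q'_t$, so $\|Q_t-Q_t'\|\le e^{-\gamma L/2+o(L)}$. Consequently $Q_t$ converges in norm to some $P_t$ as $L\to\infty$, and there is a constant $C$ with
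\begin{align*}
\|P_t-Q_t\|\le Ce^{-\gamma L/4}\qquad\text{whenever }L\ge2|t|.
\end{align*}
The $P_t$ are projections and intertwine the $A_{t,s}$. They have rank $k$, because projections at distance less than one have equal rank.

\emph{Step 3: the estimates.} Given $s\le t$, take $L=M(r+1)$, where the integer $M\ge2$ is so large that $Ce^{-\gamma L/4}\le\frac12e^{-(\lambda_1-\nu)r}$ for all $r\ge0$. Then $o(L)$ is of the form $o(r)$. The bound on $\|P_t\|$ follows from \eqref{eq:w1} by taking $s=t$. Since $t-s\le r$, the second bound follows from
\begin{align*}
\|A_{t,s}(I-P_s)\|\le\|A_{t,s}(I-Q_s)\|+\|A_{t,s}\|\,\|P_s-Q_s\|.
\end{align*}
Finally, $x\in\ran P_s$ satisfies $\|Q_sx\|\ge\|x\|/2$ and $\|Q_t\|\,\|A_{t,s}x\|\ge\|A_{t,s}Q_sx\|$. This gives the third bound.
\end{proof}

We turn to the ergodic input. For $C>0$, let
\begin{align*}
G_C:=\{\omega\,:\,\|\psi^n_\omega\|\le e^{Cn}\text{ for all }n\ge1\}.
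\end{align*}
Since $\lambda_1<\infty$, we have $\P(G_C)\to1$ as $C\to\infty$. Suppose that $\P(G_C)>0$. For $\omega\in G_C$, let $\tau_n(\omega)$ be the time of the $n$-th return to $G_C$. Then $\Psi^n_\omega:=\psi^{\tau_n(\omega)}_\omega$ is a cocycle over the first return map, which is ergodic for $\P(\,\cdot\,|\,G_C)$. We write $\E_C$ for the expectation under this measure.

\begin{lemma}\label{lem:induce}
We have $\E_C\log^+\|\Psi^n\|\le Cn/\P(G_C)$. For all $k\in\N$ and almost every $\omega\in G_C$,
\begin{align}\label{eq:ind}
\lim_{n\to\infty}\frac{\log b_k(\Psi^n_\omega)}{\tau_n(\omega)}=\lambda_k,\qquad
\frac{\lambda_1+\ldots+\lambda_k}{\P(G_C)}=\inf_{n\ge1}\frac1n\E_C\log\big((k!)^4B_k(\Psi^n)\big).
\end{align}
\end{lemma}

\begin{proof}
By Kac's lemma and Birkhoff's theorem, $\E_C\tau_n=n/\P(G_C)$ and $\tau_n/n\to1/\P(G_C)$. The first claim follows from $\|\Psi^n\|\le e^{C\tau_n}$. By Lemma \ref{lem:det}, the sequence $\log((k!)^4B_k(\Psi^n))$ is subadditive. Kingman's theorem shows that $\frac1n\log B_k(\Psi^n)$ converges almost surely to the infimum in \eqref{eq:ind}. Taking differences in $k$, we see that $\frac1n\log b_k(\Psi^n)$ converges up to and including the first $k$ for which the limit is $-\infty$. For larger $k$ it tends to $-\infty$ by monotonicity. Finally, for $\tau_n\le t<\tau_{n+1}$ we have $b_k(\psi^t_\omega)\le e^{C(\tau_{n+1}-\tau_n)}b_k(\Psi^n_\omega)$, and $\tau_{n+1}/\tau_n\to1$. Hence the upper limit $\lambda_k$ is attained along the return times.
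\end{proof}

Two further conditions will enter the finer parts of the theorem:
\begin{align}
&\lim_{n\to\infty}\frac1n\log b_k(\psi^n_\omega)=\lambda_k\quad\text{a.s., for all $k$ with }\lambda_k>\kappa,\tag{L}\label{L}\\
&\limsup_{n\to\infty}\frac1n\log\max_{0\le s\le t\le n}\|\psi^{t-s}_{\theta^s\omega}\|<\infty\quad\text{a.s.}\tag{T}\label{T}
\end{align}
By Birkhoff's theorem, log-integrability implies \eqref{T}. The next lemma shows that \eqref{T} implies \eqref{L}. From now on $A_{t,s}:=\psi^{t-s}_{\theta^s\omega}$ and $r=|s|+|t|$.

\begin{lemma}\label{lem:good}
For every $\delta\in(0,1)$ there are $C>0$ and a measurable $G\subset G_C$ with $\P(G)>1-\delta$ such that the following holds for almost every $\omega\in G$. The set $\cT=\{t\in\Z:\theta^t\omega\in G\}$ has density $\P(G)$ in both directions, $t^+-t^-\le o(|t|)$, and for $s\le t$ in $\cT$,
\begin{align}
\log b_j(A_{t,s})&=\lambda_j(t-s)\pm o(r)&&\text{for each $j$ with }\lambda_j>-\infty,\label{eq:g1}\\
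\log b_j(A_{t,s})&\le\nu(t-s)+o(r)&&\text{for each $j$ and each real }\nu>\lambda_j.\label{eq:g2}
\end{align}
Under \eqref{L}, we can arrange that \eqref{eq:g1} holds for $\lambda_j>\kappa$, $s\in\cT$ and all integers $t\ge s$. Under \eqref{T}, we can arrange that both estimates hold for all integers $s\le t$, with error terms that are uniform in $\omega$ on a set $\Omega_0\subset G$ of positive measure.
\end{lemma}

\begin{proof}
Take $C$ with $\P(G_C)>1-\delta/2$. For rational $\eps>0$ and rational $\nu>\lambda_j$, consider
\begin{align*}
\sup_{n\ge1:\ \theta^n\omega\in G_C}\big(|\log b_j(\psi^n_\omega)-\lambda_jn|-\eps n\big)\quad(\text{if }\lambda_j>-\infty),\qquad\sup_{n\ge1}\big(\log b_j(\psi^n_\omega)-\nu n\big).
\end{align*}
By Lemma \ref{lem:induce} and \eqref{eq:lambda}, these countably many random variables are almost surely less than $+\infty$ on $G_C$. Here we use that $b_j(\psi^n_\omega)$ never vanishes if $\lambda_j>-\infty$. Under \eqref{L} and for $\lambda_j>\kappa$, we take the first supremum over all $n\ge1$. Under \eqref{T}, we add $\sup_n\frac1n\log\max_{0\le s\le t\le n}\|A_{t,s}\|$ to the list. After removing from $G_C$ a set of measure less than $\delta/2$, each of these variables is bounded above on the remaining set $G$. Evaluating them at $\theta^s\omega\in G$ gives \eqref{eq:g1}, \eqref{eq:g2} and the claim under \eqref{L}, with errors independent of $\omega$. The statements about $\cT$ follow from Birkhoff's theorem for $\theta$ and $\theta^{-1}$. By Egorov's theorem, the bound on $t^+-t^-$ is uniform on a set $\Omega_0\subset G$ of positive measure.

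Under \eqref{T}, every product over a subinterval of $[t^-,t^+]$ has norm at most $e^{C'(t^+-t^-)}\le e^{o(|t|)}$ for some constant $C'$. Let $s\le t$ be integers. Then $b_j(A_{t^+,s^-})\le e^{o(r)}b_j(A_{t,s})$, which gives the lower bound in \eqref{eq:g1}. If $s^+\le t^-$, then $b_j(A_{t,s})\le e^{o(r)}b_j(A_{t^-,s^+})$. Otherwise $[s,t]\subset[t^-,t^+]$, so $t-s\le o(r)$ and $\|A_{t,s}\|\le e^{o(r)}$. In both cases the upper bounds follow.
\end{proof}

\begin{definition}
For $\mu\in\R$, let $U_\mu(\omega)$ be the space of all $x_0\in E_\omega$ that admit a \emph{backward orbit} $x_{-n}\in E_{\theta^{-n}\omega}$, $\psi_{\theta^{-n}\omega}x_{-n}=x_{-n+1}$, with $\limsup_{n\to\infty}\frac1n\log\|x_{-n}\|\le-\mu$. For $\mu_i>\kappa$, set
\begin{align*}
H^i_\omega:=U_{\mu_i}(\omega)\cap F_{\mu_i}(\omega).
\end{align*}
\end{definition}

We can now prove the full version of Theorem \ref{thm:A}.

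\begin{theorem}\label{thm:MET}
Let Assumption \ref{ass} hold and let $\kappa<\lambda_1$. On a $\theta$-invariant set of full measure, the following is true for all $i$ with $\mu_i>\kappa$.
\begin{itemize}
\item[(i)] (Invariance) $\dim H^i_\omega=m_i$, and $\psi_\omega$ maps $H^i_\omega$ bijectively onto $H^i_{\theta\omega}$.
\item[(ii)] (Splitting) $F_{\mu_{i+1}}(\omega)$ is closed, $F_{\mu_1}(\omega)=E_\omega$, and
\begin{align*}
F_{\mu_i}(\omega)=H^i_\omega\oplus F_{\mu_{i+1}}(\omega),\qquad U_{\mu_i}(\omega)=H^1_\omega\oplus\cdots\oplus H^i_\omega.
\end{align*}
\item[(iii)] (Growth) For $h\in U_{\mu_i}(\omega)$, let $h_n\in U_{\mu_i}(\theta^n\omega)$, $n\in\Z$, denote its orbit. If $h\in H^i_\omega\setminus\{0\}$ and $\eps>0$, then $\log\|h_n\|\le\mu_in+\eps|n|$ for all but finitely many $n\in\Z$, and $\log\|h_n\|\ge\mu_in-\eps|n|$ outside a set of density zero.
\end{itemize}
These properties determine the spaces $H^i_\omega$. Furthermore:
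\begin{itemize}
\item[(iv)] (Limits) Condition \eqref{L} holds if and only if, almost surely, for all such $i$, all $h\in H^i_\omega\setminus\{0\}$ and all bases $\xi^1,\ldots,\xi^k$ of $U_{\mu_i}(\omega)$,
\begin{align*}
\lim_{n\to\pm\infty}\frac1n\log\|h_n\|=\mu_i,\qquad\lim_{n\to\pm\infty}\frac1n\log\Vol(\xi^1_n,\ldots,\xi^k_n)=\sum_{j\le i}m_j\mu_j.
\end{align*}
\item[(v)] (Temperedness) Condition \eqref{T} holds if and only if, for all such $i$, all $\eps>0$ and all real $\nu>\mu_{i+1}$, there is a finite random variable $K\ge1$ such that almost surely $K(\theta^{\pm1}\omega)\le e^\eps K(\omega)$ and
\begin{align*}
&\|\Pi_{U_{\mu_i}(\omega)\Vert F_{\mu_{i+1}}(\omega)}\|\le K(\omega),\qquad\|\psi^n_\omega|_{F_{\mu_{i+1}}(\omega)}\|\le K(\omega)e^{\nu n}\quad(n\ge0),\\
&K(\omega)^{-1}e^{\mu_in-\eps|n|}\|h\|\le\|h_n\|\le K(\omega)e^{\mu_in+\eps|n|}\|h\|\quad(h\in H^i_\omega,\ n\in\Z).
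\end{align*}
\end{itemize}
\end{theorem}

\begin{proof}
Take $G$, $\omega\in G$ and $\cT\ni0$ as in Lemma \ref{lem:good}. Put $k=m_1+\ldots+m_i$, so that $\lambda_k=\mu_i>\mu_{i+1}=\lambda_{k+1}$. For $\nu\in(\mu_{i+1},\mu_i)$, Proposition \ref{prop:seq} provides projections $P_s$, $s\in\cT$. Since $G\subset G_C$,
\begin{align}\label{eq:fill}
\|A_{t,t^-}\|\le e^{o(|t|)}\qquad\text{for all }t\in\Z.
\end{align}
Hence the bound for $\|A_{t,s}(I-P_s)\|$ in \eqref{eq:concl} holds for all integers $t\ge s$. We claim that
\begin{align}\label{eq:ident}
\ker P_s=F_{\mu_{i+1}}(\theta^s\omega),\qquad\ran P_s=U_{\mu_i}(\theta^s\omega)\qquad(s\in\cT).
\end{align}
Vectors in $\ker P_s$ have upper growth rate at most $\nu$. By \eqref{eq:concl}, all other vectors have upper growth rate at least $\mu_i$. So $\ker P_s$ does not depend on $\nu$, and $\nu\downarrow\mu_{i+1}$ gives the first equality. A vector in $\ran P_s$ has a unique preimage in $\ran P_p$ for each $p\le s$ in $\cT$. Iterating these preimages forward defines a backward orbit, which has the required rate by \eqref{eq:concl} and \eqref{eq:fill}. Conversely, any backward orbit $(x_p)_{p\le s}$ with this rate satisfies
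\begin{align*}
(I-P_s)x_s=A_{s,p}(I-P_p)x_p\to0\qquad\text{as }p\to-\infty\text{ in }\cT,
\end{align*}
because $\nu<\mu_i$. This proves \eqref{eq:ident}.

As $\delta$ is arbitrary, on an invariant set of full measure we have $E_\omega=U_{\mu_i}(\omega)\oplus F_{\mu_{i+1}}(\omega)$ for all $i$, where the first summand has dimension $m_1+\ldots+m_i$ and the second is closed. The spaces $U_{\mu_i}$ increase with $i$, the spaces $F_{\mu_i}$ decrease, and $F_{\mu_1}(\omega)=E_\omega$ since $\mu_1=\lambda_1$. This gives (ii) and $\dim H^i_\omega=m_i$. By definition, $\psi_\omega$ maps $H^i_\omega$ into $H^i_{\theta\omega}$. It is injective there because $\ker\psi_\omega\subset F_{\mu_{i+1}}(\omega)$. Thus (i) holds.

Next, we have
\begin{align}\label{eq:H}
\log\|h_t\|-\log\|h_s\|=\mu_i(t-s)\pm o(r)\qquad(s\le t\text{ in }\cT,\ h\in H^i_\omega\setminus\{0\}).
\end{align}
The lower bound is in \eqref{eq:concl}. The upper bound is \eqref{eq:g1} if $i=1$. For $i>1$, apply \eqref{eq:concl} at the index $i-1$ and take the infimum of the resulting bounds over $\nu\in(\mu_i,\mu_{i-1})$. Now \eqref{eq:H} and \eqref{eq:fill} give the upper bound in (iii), and the lower bound outside a set of upper density at most $\delta$. By the Borel--Cantelli lemma, almost every $\omega$ lies in all but finitely many of the sets $G$ belonging to $\delta=2^{-l}$, $l\in\N$. This proves (iii). Any other family of spaces with (i) and (iii) is contained in $U_{\mu_i}\cap F_{\mu_i}$, hence equals $H^i$.

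For (iv), put $\Lambda=\lambda_1+\ldots+\lambda_k$ and $v_t=|\xi^1_t\wedge\cdots\wedge\xi^k_t|$. By Lemma \ref{lem:det}, we may replace $\Vol$ by $v_t$. If $\frac1n\log v_n\to\Lambda$, the same lemma gives $\liminf\frac1n\log B_k(\psi^n_\omega)\ge\Lambda$. The $j$-th factor of $B_k$ has upper rate $\lambda_j$, so all these rates are limits, and \eqref{L} follows.

Conversely, assume \eqref{L}. For $s\in\cT$, an integer $t\ge s$ and $j\le k$,
\begin{align*}
b_j(A_{t,s}|_{\ran P_s})\le b_j(A_{t,s})\le\|P_s\|\,b_j(A_{t,s}|_{\ran P_s})+\|A_{t,s}(I-P_s)\|.
\end{align*}
If $t-s\ge r/3$ and $r$ is large, the last term is at most $b_j(A_{t,s})/2$, and hence $\log V_k(A_{t,s}|_{\ran P_s})=\Lambda(t-s)\pm o(r)$. Since $\ran P_s$ has dimension $k$, the number $V_k(A_{t,s}|_{\ran P_s})$ lies between $v_t/v_s$ and $k!\,v_t/v_s$. For $t>0$, use this with $s=0$. For $t<0$, use it for the pairs $(s,t)$ and $(s,0)$ with $s=(2t)^-$. We obtain $\log v_t=\Lambda t\pm o(|t|)$. Now choose a basis that contains $h$ and is a union of bases of $H^1_\omega,\ldots,H^i_\omega$. The inequality $v_t\le k!\prod_l\|\xi^l_t\|$ and the upper bounds in (iii) force $\frac1t\log\|h_t\|\to\mu_i$.

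For (v), assume \eqref{T} and fix $\nu'$ with $\mu_{i+1}<\nu'<\min\{\nu,\mu_i\}$. By Lemma \ref{lem:good}, we may apply Proposition \ref{prop:seq} with $\cT=\Z$. Then \eqref{eq:concl} for $\nu'$, \eqref{eq:ident} and \eqref{eq:H} hold at all times, uniformly for base points in $\Omega_0$. Their errors are at most $C_0+\eps'r$, where $\eps'=\min\{\eps/2,\nu-\nu'\}$ and $C_0$ is a constant. Let $\rho(\omega)=\min\{|s|:\theta^{-s}\omega\in\Omega_0\}$, which is almost surely finite, and let $s$ attain this minimum. Apply the estimates with base point $\theta^{-s}\omega$ to the times $s$ and $s+n$, for which $r\le2\rho(\omega)+|n|$. This gives the claimed bounds with $K=\exp(C_0+\eps\rho)$, and $|\rho\circ\theta-\rho|\le1$.

Conversely, the bounds for $i=1$ and $\nu=\mu_1$ imply
\begin{align*}
\|\psi^{t-s}_{\theta^s\omega}\|\le3K(\theta^s\omega)^2e^{(\mu_1+\eps)(t-s)}\le3K(\omega)^2e^{2\eps s+(\mu_1+\eps)(t-s)}
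\end{align*}
for $0\le s\le t$, and \eqref{T} follows.
\end{proof}

\begin{remark}
None of the implications
\begin{align*}
\log^+\|\psi_\omega\|\in L^1(\Omega)\ \Longrightarrow\ \eqref{T}\ \Longrightarrow\ \big(\lambda_1<\infty\text{ and }\eqref{L}\big)\ \Longrightarrow\ \lambda_1<\infty
\end{align*}
can be reversed, even in finite dimensions. Let $f\ge0$ be non-integrable, with the $f\circ\theta^n$ independent, so that $\limsup f(\theta^n\omega)/n=\infty$. The scalar cocycle $e^{f-f\circ\theta}$ has $\lambda_1=0$ and violates \eqref{L}. The cocycle $\psi_\omega(x,y)=(x+e^{f(\omega)}y,0)$ on $\R^2$ has $\psi^n_\omega=\psi_\omega$, so it satisfies \eqref{L} but not \eqref{T}. Finally, take a Kakutani tower with height function $h\in L^1\setminus L^{3/2}$. Let $g=\sqrt h$ on the even levels and $g=0$ on the odd ones. Then $g(\theta^n\omega)/n\to0$, so $e^{g-g\circ\theta}$ satisfies \eqref{T}, but $(g-g\circ\theta)^+$ is not integrable.
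\end{remark}

\section{Strictly singular cocycles}\label{sec:SS}

\subsection{Finite strict singularity}

We first show that smallness of a fixed Bernstein number accumulates along products, provided that the index is allowed to grow linearly with the number of factors.

\begin{definition}
Let $u\colon\cH\to X$ be an operator on a finite-dimensional Euclidean space. Put $\ell(u):=\E\|ug\|$, where $g$ is a standard Gaussian vector in $\cH$. For $T\colon X\to Y$ and an integer $m\ge0$, let $\gamma_m(T)$ be the infimum of all $c\ge0$ with the following property: for every such $\cH$ and $u$, there is a subspace $\cH'\subset\cH$ of codimension at most $m$ with $\ell(Tu|_{\cH'})\le c\,\ell(u)$.
\end{definition}

Clearly $\gamma_m(T)\le\|T\|$. By Jensen's inequality, restricting $u$ to a subspace does not increase $\ell(u)$.

\begin{lemma}\label{lem:gamma}
We have $\gamma_{m+m'}(ST)\le\gamma_m(S)\gamma_{m'}(T)$ and $b_{m+1}(T)\le(m+1)^{3/2}\gamma_m(T)$.
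\end{lemma}

\begin{proof}
For the first claim, apply the definition to $T$ and $u$, and then to $S$ and $Tu|_{\cH'}$. For the second, suppose that $\|Tx\|\ge b\|x\|$ on a space $W$ of dimension $k=m+1$. Let $u\colon\R^k\to W$ send the standard basis to an Auerbach basis. Then $\ell(u)\le k\,\E|g_1|$. Every subspace $\cH'$ of codimension at most $m$ contains a unit vector $a$, and $\|ua\|\ge\max_j|a_j|\ge k^{-1/2}$. Hence $\ell(Tu|_{\cH'})\ge bk^{-1/2}\,\E|g_1|$, and $b\le k^{3/2}\gamma_m(T)$.
\end{proof}

For $d\in\N$, set
\begin{align*}
\beta_d(T):=\Big(1+\frac1d\Big)\max\Big\{b_d(T),\frac{\|T\|}d\Big\}.
\end{align*}
These numbers decrease to $b_\infty(T)$ as $d\to\infty$.

\begin{proposition}\label{prop:prod}
For every $d\in\N$ there is $m=m(d)\in\N$ such that $\gamma_m(T)\le\beta_d(T)$ for all operators $T$. Consequently, any composable operators $T_1,\ldots,T_n$ satisfy
\begin{align}\label{eq:prod}
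b_{mn+1}(T_n\cdots T_1)\le(mn+1)^{3/2}\prod_{j=1}^n\beta_d(T_j).
\end{align}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gamma} and scaling, it suffices to show that $\|T\|\le d$ and $b_d(T)\le1$ imply $\gamma_m(T)\le1+1/d$. Choose $\eps\in(0,1)$ so small that $R:=(1+\eps)/(1-\eps)$ satisfies
\begin{align}\label{eq:eps}
1+1/d-\eps-d\eps R>R.
\end{align}
Fix a finite $\eps$-net $\mathcal N$ in the unit sphere of $\R^d$, and $\delta>0$ with $|\mathcal N|(1+d^2)\delta^2<\eps^2$. Finally, choose $m$ with $\delta\,\E\max_{j\le m}|g_j|>1$, where the $g_j$ are independent standard normal variables. All these choices depend only on $d$.

Let $u\colon\cH\to X$ satisfy $\ell(u)=1$. Take a maximal orthonormal family $e_1,\ldots,e_l$ with $\|ue_j\|>\delta$ for all $j$. Conditioning on the $|g_j|$ and averaging over the signs gives
\begin{align*}
1\ge\E\Big\|\sum_{j\le l}g_jue_j\Big\|\ge\delta\,\E\max_{j\le l}|g_j|,
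\end{align*}
so $l<m$. On the orthogonal complement $\cH'$ of this family we have $\|u|_{\cH'}\|\le\delta$.

Suppose that $\ell(Tu|_{\cH'})>1+1/d$. Let $\zeta_1,\ldots,\zeta_d$ be independent standard Gaussian vectors in $\cH'$, and define $J\colon\R^d\to X$ by $Ja=u(\sum_ja_j\zeta_j)$. By the Gaussian Poincar\'e inequality, an $L$-Lipschitz function of a standard Gaussian vector has variance at most $L^2$. Thus, for a unit vector $a$, the variable $\|Ja\|$ has mean at most $1$ and variance at most $\delta^2$, while $\|TJa\|$ has mean greater than $1+1/d$ and variance at most $d^2\delta^2$. By Chebyshev's inequality and the choice of $\delta$, some realization satisfies
\begin{align*}
\|Ja\|\le1+\eps\quad\text{and}\quad\|TJa\|\ge1+1/d-\eps\qquad\text{for all }a\in\mathcal N.
\end{align*}
Then $\|J\|\le1+\eps+\eps\|J\|$, that is, $\|J\|\le R$. It follows that $\|TJa\|\ge1+1/d-\eps-d\eps R$ for all unit vectors $a$. By \eqref{eq:eps}, $J$ is injective and its range shows that $b_d(T)>1$. This is a contradiction.
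\end{proof}

The index in \eqref{eq:prod} grows with $n$, whereas $\lambda_k$ refers to a fixed index. Subadditivity bridges this gap, since \eqref{eq:ind} bounds the exponents in terms of any single pair $k,n$. The following theorem contains Theorem \ref{thm:B}.

\begin{theorem}\label{thm:threshold}
Let Assumption \ref{ass} hold.
\begin{itemize}
\item[(i)] Almost surely, $\kappa=\lambda_\infty=\limsup_{n\to\infty}\frac1n\log\alpha(\psi^n_\omega)$.
\item[(ii)] If $\log^+\|\psi_\omega\|\in L^1(\Omega)$, then $\kappa\le\int\log b_\infty(\psi_\omega)\,d\P$.
\item[(iii)] If, for some $N$, the operator $\psi^N_\omega$ is finitely strictly singular with positive probability, then $\kappa=-\infty$. In this case Theorem \ref{thm:MET} applies to every finite exponent.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly $\lambda_\infty\le\kappa$. For the reverse inequality and for (ii), we may assume that $\kappa>-\infty$. Consider the induced cocycle $\Psi$ of Lemma \ref{lem:induce}, and write $p=\P(G_C)>0$. Fix $N,d\in\N$ and $m=m(d)$. For $n>m$, put $k=n^2$. Then
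\begin{align*}
B_k(\Psi^{nN})\le\|\Psi^{nN}\|^{mn}\,b_{mn+1}(\Psi^{nN})^{k-mn}.
\end{align*}
Split $\Psi^{nN}$ into $n$ blocks of length $N$ and apply \eqref{eq:prod}. With \eqref{eq:ind} and stationarity, we get
\begin{align*}
\frac{N\kappa}p&\le\frac1{nk}\E_C\log\big((k!)^4B_k(\Psi^{nN})\big)\\
&\le\frac{4\log k}n+\frac{mCN}{np}+\Big(1-\frac mn\Big)\Big(\frac{3\log(mn+1)}{2n}+\E_C\log\beta_d(\Psi^N)\Big).
\end{align*}
Let $n\to\infty$, and then let $d\to\infty$ using monotone convergence. This gives
\begin{align}\label{eq:N}
N\kappa/p\le\E_C\log b_\infty(\Psi^N)\qquad\text{for all }N\in\N.
\end{align}
The functions $\phi_N=(C\tau_N-\log b_\infty(\Psi^N))/N$ are nonnegative and satisfy $\liminf_N\phi_N\ge(C-\lambda_\infty)/p$ almost surely. By \eqref{eq:N}, $\E_C\phi_N\le(C-\kappa)/p$. Fatou's lemma yields $\kappa\le\lambda_\infty$.

If $\log^+\|\psi_\omega\|$ is integrable, Kingman's theorem applies to $\psi$ itself. The derivation of \eqref{eq:N} is then valid with $\Psi=\psi$, $p=1$ and $C=\int\log^+\|\psi_\omega\|\,d\P$. The case $N=1$ is (ii).

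To finish (i), note that every operator $T$ satisfies
\begin{align*}
b_\infty(T)/2\le\alpha(T)\le a_k(T)\le k^2b_k(T).
\end{align*}
Indeed, if $c<b_\infty(T)$, the images of Auerbach bases of suitable subspaces give arbitrarily large $c$-separated sets in the image of the unit ball. This proves the first inequality. The second holds because finite rank operators are compact, and the third is Lemma \ref{lem:det}. So the upper growth rate of $\alpha(\psi^n_\omega)$ lies between $\lambda_\infty$ and $\lambda_k$ for every $k$.

In (iii), almost every orbit visits the set where $b_\infty(\psi^N_\omega)=0$. Hence $b_\infty(\psi^n_\omega)=0$ for all large $n$, and $\kappa=\lambda_\infty=-\infty$.
\end{proof}

\subsection{A strictly singular counterexample}

We construct norms $\|\cdot\|_\omega$ on the space $c_{00}$ of finitely supported sequences for which the identity from $\|\cdot\|_\omega$ to $\|\cdot\|_{\theta\omega}$ is bounded and strictly singular for every $\omega$. They are norms of mixed Tsirelson type \cite{AD97} with weights that rise slowly and drop abruptly. Every block subspace will contain vectors that detect a prescribed weight, and at each time infinitely many weights drop.

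Vectors in $c_{00}$ are \emph{successive} if each support lies entirely to the left of the next. A \emph{block subspace} is the span of an infinite sequence of successive nonzero vectors. For an interval $I\subset\N$, we denote by $Ix$ the restriction of $x$ to $I$.

Put $d(j)=\lfloor\log_2j\rfloor$, $M_j=8\,j!$ and $C_j=2^{d(j)^2}$. For $j=2,3,\ldots$, choose first $\rho_j\in(0,1)$ and then an integer $N_j$, larger than its predecessors, such that
\begin{align}\label{eq:param}
N_i^{1-\rho_j}\le2\quad(2\le i<j),\qquad N_j^{1-\rho_j}\ge2C_jM_j,\qquad N_j\ge(C_jM_j)^j.
\end{align}
A \emph{weight} is a sequence $w=(w_j)_{j\ge2}$ with $1\le w_j\le2^{d(j)}$. Every weight satisfies
\begin{align}\label{eq:small}
w_j/M_j\le1/M_{j-1}\le\min\{1/8,1/j\}.
\end{align}
Let $w^{(d)}$ be the weight obtained from $w$ by resetting all $w_j$ with $d(j)\le d$ to $1$.

\begin{definition}
Simultaneously for all weights $w$, we define norms on $c_{00}$ by
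\begin{align}\label{eq:norm}
\|x\|_w=\max\Big\{\|x\|_{\ell^\infty},\ \sup_{j\ge2}\ \sup_{(I_l)}\ \frac{w_j}{M_j}\sum_l\|I_lx\|_{w^{(d(j))}}\Big\},
\end{align}
where $(I_l)$ runs over the families of at most $N_j$ disjoint intervals. More precisely, we start from the $\ell^\infty$-norm and iterate the right-hand side. The iterates increase and are bounded by the $\ell^1$-norm, and $\|\cdot\|_w$ is their limit.
\end{definition}

The limit satisfies \eqref{eq:norm}, it is monotone in the moduli of the coordinates, and the unit vectors $e_i$ have norm one. Because of the resetting, induction on the iterates gives the following comparison. If $c_d\ge1$ and $w'_j\le c_{d(j)}w_j$ for all $j$, then
\begin{align}\label{eq:compare}
\|x\|_{w'}\le\Big(\prod_{d\ge1}c_d\Big)\|x\|_w.
\end{align}
Indeed, in the term with index $j$ the coefficient costs a factor $c_{d(j)}$, and the inner norms cost a factor $\prod_{d>d(j)}c_d$. In particular,
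\begin{align}\label{eq:equiv}
\|x\|_{w^{(d(j))}}\le\|x\|_w\le C_j\|x\|_{w^{(d(j))}}.
\end{align}

The next two lemmas use James' blocking argument and the rapidly increasing sequences of \cite{Sch91, GM93}. We call $y$ a \emph{$k$-average} for $w$ if $\|y\|_w=1$ and $y$ is a sum of $k$ successive vectors of norm at most $2/k$. A family of at most $k$ disjoint intervals cuts these $k$ vectors into at most $2k$ nonzero pieces. Hence, for every such family,
\begin{align}\label{eq:avg}
\sum_l\|I_ly\|_w\le4.
\end{align}

\begin{lemma}\label{lem:avg}
For every weight $w$ and every $k\ge2$, each block subspace contains a $k$-average for $w$.
\end{lemma}

\begin{proof}
Otherwise $\|z_1+\ldots+z_k\|_w\le\frac k2\max_l\|z_l\|_w$ for all successive $z_1,\ldots,z_k$ in the subspace. By iteration, a sum of $k^p$ successive unit vectors of the subspace has norm at most $(k/2)^p$. Given $j$, take $p$ with $k^p\le N_j<k^{p+1}$. By \eqref{eq:norm} and \eqref{eq:equiv}, the same sum has norm at least $k^p/(C_jM_j)$. With \eqref{eq:param} we get $2^p\le C_jM_j\le k^{(p+1)/j}$, which fails for large $j$.
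\end{proof}

\begin{lemma}\label{lem:detect}
Let $w$ be a weight, $j\ge2$ and $d=d(j)$. Every block subspace contains a vector $x$ such that
\begin{align*}
u_j\le\|x\|_u\le5u_j\qquad\text{for all weights $u$ with }u^{(d)}=w^{(d)}.
\end{align*}
\end{lemma}

\begin{proof}
Write $v=w^{(d)}$, $C=C_j$ and $\rho=\rho_j$. Using Lemma \ref{lem:avg}, choose successive vectors $y_1,\ldots,y_{N_j}$ in the subspace such that $y_p$ is a $k_p$-average for $v$. Here $N_j\le k_1<k_2<\ldots$, and each $k_p$ is taken so large that
\begin{align}\label{eq:ris}
N_i>k_p\quad\Longrightarrow\quad\|y_1+\ldots+y_{p-1}\|_{\ell^1}\le M_{i-1}.
\end{align}
Put $y=\sum_py_p$ and $x=(M_j/N_j)y$. The term with index $j$ in \eqref{eq:norm} gives $\|x\|_u\ge u_j$. We claim that for every weight $u$ with $u^{(d)}=v$ and every interval $I$ that meets the supports of exactly $t$ of the $y_p$,
\begin{align}\label{eq:claim}
\|Iy\|_u\le\frac{4u_j}{M_j}\,t+2Ct^\rho.
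\end{align}
For $t=N_j$, this and \eqref{eq:param} give $\|x\|_u\le4u_j+1\le5u_j$.

We prove \eqref{eq:claim} by induction on the iterates defining the norms, for all $u$ and $I$ at once. We may assume that $t\ge1$, and then the bound holds for the $\ell^\infty$-norm. For the inductive step, consider
\begin{align*}
S=\frac{u_i}{M_i}\sum_l\|I_ly\|_{u'},\qquad u'=u^{(d(i))},
\end{align*}
with at most $N_i$ disjoint intervals $I_l\subset I$. The norms in $S$ are those of the preceding iterate, and we may bound them by the limit norms whenever convenient.

\emph{Case $i\ge j$.} Here $\|\cdot\|_{u'}\le\|\cdot\|_v$, and $u_i/M_i\le u_j/M_j$ by \eqref{eq:small}. We have $S\le\sum_pS_p$, where $S_p=\frac{u_i}{M_i}\sum_l\|I_ly_p\|_{u'}$, and at most $t$ of the $S_p$ are nonzero. If $k_p\ge N_i$, then $S_p\le4u_j/M_j$ by \eqref{eq:avg}. If there are other indices $p$, let $q$ be the largest of them. Then $S_q\le\|y_q\|_u\le C$ by \eqref{eq:norm} and \eqref{eq:equiv}, and $\sum_{p<q}S_p\le1$ by \eqref{eq:small} and \eqref{eq:ris}. Thus $S\le4u_jt/M_j+C+1$, which suffices.

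\emph{Case $i<j$.} Here $(u')^{(d)}=v$ and $u_j'\le u_j$. Consider first the intervals $I_l$ that meet exactly one support. They involve at most $\min\{t,N_i\}\le t^\rho N_i^{1-\rho}\le2t^\rho$ of the vectors $y_p$. By \eqref{eq:equiv} and \eqref{eq:avg}, they contribute at most $8Ct^\rho$ to $\sum_l\|I_ly\|_{u'}$.

Now consider the intervals $I_l$ that meet $t_l\ge2$ supports. Such an interval contains the first or the last point of each support it meets, so $\sum_lt_l\le2t$. By the induction hypothesis and H\"older's inequality, these intervals contribute at most
\begin{align*}
\frac{8u_j}{M_j}\,t+2CN_i^{1-\rho}(2t)^\rho\le\frac{8u_j}{M_j}\,t+8Ct^\rho.
\end{align*}
Since $u_i/M_i\le1/8$, we conclude that $S\le u_jt/M_j+2Ct^\rho$. This proves \eqref{eq:claim}.
\end{proof}

Let $\Omega$ be the group of $2$-adic integers with its Haar measure and $\theta\omega=\omega+1$. This is the dyadic odometer, which is invertible and ergodic. Write $[\omega]_d\in\{0,\ldots,2^d-1\}$ for the residue of $\omega$ modulo $2^d$. Define weights $w(\omega)$ by
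\begin{align*}
\log_2w_j(\omega):=d\,2^{-d}\,[\omega+j]_d,\qquad d=d(j),
\end{align*}
and let $E_\omega$ be the completion of $c_{00}$ under $\|\cdot\|_\omega:=\|\cdot\|_{w(\omega)}$. Finally, set
\begin{align*}
\psi_\omega e_i:=\begin{cases}2e_i&\text{if }[\omega]_i<2^{i-1},\\ e_i/2&\text{otherwise.}\end{cases}
\end{align*}
The next theorem contains Theorem \ref{thm:C}.

\begin{theorem}\label{thm:counter}
The cocycle $\psi$ has the following properties.
\begin{itemize}
\item[(i)] Every $\psi_\omega\colon E_\omega\to E_{\theta\omega}$ is strictly singular and has norm at most $8$.
\item[(ii)] For almost every $\omega$, the vectors $x$ with
\begin{align*}
\liminf_{n\to\infty}\frac1n\log\|\psi^n_\omega x\|\le0<\log2\le\limsup_{n\to\infty}\frac1n\log\|\psi^n_\omega x\|
\end{align*}
form a residual set, and $F_\mu(\omega)$ is a dense proper subspace for $0\le\mu<\log2$.
\item[(iii)] There is a cocycle $\tilde\psi$ on a single separable Banach space $X$ which also satisfies (i) and (ii), and for which $\omega\mapsto\tilde\psi_\omega z$ is continuous for every $z\in X$.
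\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $w_j(\theta\omega)\le2^{d2^{-d}}w_j(\omega)$ for $d=d(j)$, and $\sum_{d\ge1}d2^{-d}=2$. By \eqref{eq:compare}, the identity extends to an operator $\iota\colon E_\omega\to E_{\theta\omega}$ of norm at most $4$. The operator $\psi_\omega$ is the composition of $\iota$ with a diagonal operator that is bounded by $2$ and bounded below by $1/2$. So it suffices to show that $\iota$ is strictly singular.

Given $d\ge1$, choose $j\in[2^d,2^{d+1})$ with $[\omega+j]_d=2^d-1$. Then $w_j(\omega)\ge2^{d-1}$ and $w_j(\theta\omega)=1$. Define $u_i=w_i(\theta\omega)$ if $d(i)\le d$, and $u_i=w_i(\omega)$ otherwise. By Lemma \ref{lem:detect} and \eqref{eq:compare}, every block subspace contains a vector $x$ with
\begin{align*}
\|x\|_\omega\ge2^{d-1},\qquad\|x\|_{\theta\omega}\le4\|x\|_u\le20.
\end{align*}
Hence $\iota$ is not bounded below on any block subspace.

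Now let $Z\subset E_\omega$ be an infinite-dimensional subspace. It contains unit vectors that vanish on any given finite set of coordinates. So, for every $\eps>0$, we can choose $z_p\in Z$ and successive unit vectors $y_p\in c_{00}$ with $\sum_p\|z_p-y_p\|_\omega<\eps$. Then $\|\sum_pc_p(z_p-y_p)\|_\omega\le\eps\|\sum_pc_py_p\|_\omega$ for all finite sums. If $\iota$ were bounded below on $Z$, then for small $\eps$ it would be bounded below on the span of the $y_p$. This is impossible.

(ii) The sequence $n\mapsto\psi^n_\omega e_i$ has period $2^i$. Since all the norms are bounded by the $\ell^1$-norm, every vector in $c_{00}$ has a bounded orbit. The vectors with lower growth rate at most $0$ therefore form a dense $G_\delta$-set, and $F_0(\omega)$ is dense.

Almost every $\omega$ has infinitely many pairs of consecutive zero digits, so $[\omega]_i<2^{i-2}$ for infinitely many $i$. For these $i$ and $n\le2^{i-2}$ we have $\psi^n_\omega e_i=2^ne_i$. Thus $\|\psi^n_\omega\|\ge2^n$ for all $n$. By the Banach--Steinhaus theorem, $\sup_nn2^{-n}\|\psi^n_\omega x\|=\infty$ on a residual set. This proves (ii).

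(iii) Let $x$ be supported in $\{1,\ldots,i\}$. By \eqref{eq:small}, the terms with $j\ge i$ in \eqref{eq:norm} do not exceed $\|x\|_{\ell^\infty}$. By induction on the iterates, $\|x\|_w$ depends only on the $w_j$ with $j<i$. Hence $\|x\|_\omega$ depends only on $[\omega]_i$.

For a finitely supported function $z$ on the tree $\{(i,a):i\ge1,\ 0\le a<2^i\}$, put
\begin{align*}
R_\omega z:=\big(z(i,[\omega]_i)\big)_{i\ge1}\in c_{00},\qquad\|z\|:=\sup_\omega\|R_\omega z\|_\omega.
\end{align*}
Let $X$ be the completion, which is separable. For $x\in c_{00}$, let $J_\omega x$ take the value $x_i$ at $(i,[\omega]_i)$ and vanish elsewhere. For $\omega'\ne\omega$, the vector $R_{\omega'}J_\omega x$ is the restriction of $x$ to the initial interval $\{i:[\omega']_i=[\omega]_i\}$. On this interval the norms $\|\cdot\|_{\omega'}$ and $\|\cdot\|_\omega$ agree. Therefore $J_\omega$ extends to an isometry $E_\omega\to X$, while $R_\omega$ extends to a contraction $X\to E_\omega$ with $R_\omega J_\omega=I$.

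Set $\tilde\psi_\omega=J_{\theta\omega}\psi_\omega R_\omega$. This operator is strictly singular and has norm at most $8$. Since $\tilde\psi^n_\omega=J_{\theta^n\omega}\psi^n_\omega R_\omega$, we have $\|\tilde\psi^n_\omega\|=\|\psi^n_\omega\|$, and every finitely supported $z$ has a bounded orbit. So the proof of (ii) applies. For finitely supported $z$, the map $\omega\mapsto\tilde\psi_\omega z$ is locally constant. Continuity for all $z$ follows from the uniform bound.
\end{proof}

\begin{remark}
The cocycle $\tilde\psi$ satisfies every hypothesis of Theorem \ref{thm:old} except compactness. It is not Bochner measurable, because $\|\tilde\psi_\omega-\tilde\psi_{\omega'}\|\ge1/2$ for $\omega\ne\omega'$. We do not know whether a Bochner measurable, log-integrable cocycle of strictly singular operators on a fixed space must have $\kappa=-\infty$.
\end{remark}

\end{document}
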